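\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}

\title{Exact Bohr-van Leeuwen theorem for interacting particles\\ in non-commutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A necessary and sufficient condition for the Bohr-van Leeuwen theorem is obtained in non-commutative spaces whose coordinate brackets may depend on position, momentum and internal variables. A classical Coulomb gas of any fixed number $N\ge2$ of particles is non-magnetic if and only if the thermal average of the coordinate bracket vanishes at every point. For constant non-commutativity $\theta$ the gauge-invariant magnetization is $-Ne\theta k_BT/(1-e\theta B)$ for every position-dependent interaction. At finite $\hbar$, the magnetic moment of a particle is shown to differ from a term proportional to the coordinate commutator by at most one effective Bohr magneton, and this bound is sharp. For the interacting quantum Boltzmann gas a non-commutative Landau law follows, with an explicit error. For smeared Coulomb repulsion the error per particle is bounded independently of $N$.
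\end{abstract}

\section{Introduction}

Non-commuting coordinates describe both open strings in a background field \cite{sw} and Bloch electrons with Berry curvature \cite{xsn,dhhms}, and their effect on magnetism has often been examined. The non-commutative Landau problem is solved in references \cite{dh,np}. The thermodynamics of free and harmonically confined particles is worked out in references \cite{dj,jellal,fv}, and reference \cite{hg} treats the free gas with the help of the Seiberg-Witten map. The center-of-mass motion of many particles is discussed in reference \cite{zh}, and electrodynamics for non-constant brackets in reference \cite{kss}.

The simplest non-commutative space is defined by
\begin{equation}\label{ccr}
[\hat X_j,\hat X_k]=i\hbar\theta_{jk},\qquad [\hat X_j,\hat P_k]=i\hbar\delta_{jk},\qquad [\hat P_j,\hat P_k]=0,\qquad j,k=1,2,3,
\end{equation}
with a constant antisymmetric matrix $\theta_{jk}$. Its classical limit, taken at fixed $\theta_{jk}$, has the Poisson brackets
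\begin{equation}\label{pb}
\{\hat x_j,\hat x_k\}=\theta_{jk},\qquad \{\hat x_j,\hat p_k\}=\delta_{jk},\qquad \{\hat p_j,\hat p_k\}=0 .
\end{equation}
We choose the axes so that $\theta_{12}=-\theta_{21}=\theta$ are the only non-zero entries. We set $c=1$ and $\beta=1/k_BT$, and $e\neq0$ is the charge including its sign.

In ordinary space the Bohr-van Leeuwen theorem \cite{vl} forbids classical equilibrium magnetism. Biswas \cite{biswas} argued that the theorem fails for the brackets (\ref{pb}), and found a non-zero magnetization for an ideal gas in a uniform field. Three questions remain. The first is the gauge-invariant value of the effect, since the value in \cite{biswas} turns out to depend on the gauge. The second is which non-commutative spaces violate the theorem when the particles interact and the field is arbitrary. The third is whether the classical effect is the limit of the quantum theory of a large interacting system.

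In this work the classical magnetization is found exactly for all position-dependent interactions and for non-uniform fields, in equation (\ref{Mloc}). It is proved that a Coulomb gas obeys the theorem precisely when the coordinate bracket has zero thermal average at each position. A sharp form of the theorem, valid at every $\hbar$ and for any coordinate commutator, is given in (\ref{qbound}). Finally, the magnetization of an interacting quantum Boltzmann gas is determined in (\ref{landau}) up to the explicit error (\ref{error}).

Several ingredients are known. We use covariant coordinates \cite{mssw,js,kss} and Souriau's coupling to the field \cite{souriau,dh}. The resulting correction to the phase space measure is familiar from \cite{xsn,dhhms}, and for independent particles at zero field our classical magnetization corresponds to the Berry curvature term of \cite{xyfn}. The quantum argument uses spectral sum rules in the manner of \cite{dls}. Sum rules and Bohr magneton bounds for the orbital magnetization of crystals can be found in \cite{sv,bounds} and the references there, and an exact response formula for interacting electrons at zero field in \cite{cs}. In commutative space the classical limit has been studied by expansion in $\hbar$ for a plasma \cite{aj}, and rigorously for independent electrons \cite{savoie}. To our knowledge the criterion for interacting particles and the non-commutative bounds (\ref{qbound}) and (\ref{error}) are new.

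Section 2 reviews the theorem and the coupling to a magnetic field. Section 3 contains the classical results. The general quantum bound is derived in section 4, and the interacting quantum gas is treated in section 5.

\section{Review of Bohr-van Leeuwen Theorem and Minimal Coupling}

In ordinary space the vector potential enters the Hamiltonian only through $\mathbf p-e\mathbf A(\bx)$. This shift of the momentum has unit Jacobian, so the partition function $Z$ and the free energy $\mathcal F=-k_BT\ln Z$ do not depend on the field.

The brackets (\ref{pb}) belong to the symplectic form
\begin{equation}\label{sigma0}
\sigma=d\hat p_j\wedge d\hat x_j+\tfrac12\theta_{jk}\,d\hat p_j\wedge d\hat p_k ,
\end{equation}
whose volume element is $d^3\hat x\,d^3\hat p$. The shift $\hat{\mathbf p}\to\hat{\mathbf p}-e\mathbf A(\hat\bx)$ again has unit Jacobian. If walls and interactions are functions of $\hat\bx$, the field therefore drops out as before. The outcome depends on which variable is regarded as the position, and this has to be decided by gauge invariance.

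A gauge transformation with parameter $\epsilon(\hat\bx)$ acts as \cite{sw,kss}
\begin{equation}\label{gauge}
\delta\hat p_j=e\,\partial_j\epsilon,\qquad \delta\hat x_j=-e\theta_{jk}\partial_k\epsilon,\qquad \delta A_j=\partial_j\epsilon+e\{A_j,\epsilon\}.
\end{equation}
It moves $\hat\bx$. The total variation of $A_j(\hat\bx)$ is $\partial_j\epsilon$, so the variables
\begin{equation}\label{inv}
r_j=\hat x_j+e\theta_{jk}A_k(\hat\bx),\qquad \pi_j=\hat p_j-eA_j(\hat\bx)
\end{equation}
are invariant. Suppose that $\hat\bx\mapsto\br$ is a diffeomorphism. When (\ref{inv}) is inserted in (\ref{sigma0}), the terms $d\pi_j\wedge dA_k$ cancel and the form becomes
\begin{equation}\label{sigmaF}
d\pi_j\wedge dr_j+\tfrac12\theta_{jk}\,d\pi_j\wedge d\pi_k+eF,\qquad
F=dA_j\wedge d\hat x_j+\tfrac e2\theta_{jk}\,dA_j\wedge dA_k .
\end{equation}
Since $F$ is closed, we can write $F=\frac12\epsilon_{jkl}B_l(\br)\,dr_j\wedge dr_k$ with $\nabla\cdot\bB=0$. This $\bB$ is the gauge-invariant magnetic field of the Seiberg-Witten map \cite{sw,js}. In the invariant variables the Hamiltonian contains no field, and the whole coupling is the addition of $eF$ to the symplectic form. This is Souriau's rule \cite{souriau,dh}.

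To compare with reference \cite{biswas}, take $\mathbf A=(-b_1\hat x_2,\,b_2\hat x_1,\,0)$ with $s_j=1+e\theta b_j>0$. Then
\begin{equation}\label{lin}
r_1=s_2\hat x_1,\qquad r_2=s_1\hat x_2,\qquad B=\frac{b_1+b_2+e\theta b_1b_2}{s_1s_2},\qquad 1-e\theta B=\frac1{s_1s_2}.
\end{equation}
In \cite{biswas} the volume $V$ is measured with the auxiliary commuting variables $q_j=\hat x_j+\frac12\theta_{jk}\hat p_k$. The Gaussian integral over $\hat{\mathbf p}$ at fixed $\mathbf q$ then gives
\begin{equation}\label{old}
Z_1\propto\frac{4V}{(1+s_1)(1+s_2)},
\end{equation}
and the case $b_1=b_2$ is the one computed there. A gauge transformation with $\epsilon\propto\hat x_1\hat x_2$ changes $s_1/s_2$ at fixed $s_1s_2$. It leaves $B$ unchanged, but it changes (\ref{old}). From now on walls and interactions are functions of the invariant position $\br$.

\section{Bohr-van Leeuwen Theorem in General Non-commutative Space}

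Souriau's rule applies to any phase space. Let the one-particle phase space at zero field be a symplectic manifold $(\mathcal P,\sigma)$ of dimension $2f$, with Liouville measure $d\Gamma=|\sigma^f|/(f!\,(2\pi\hbar)^f)$. The position is a smooth map $\br$ from $\mathcal P$ to an open set $D\subset\mathbb R^3$, the container. We define the vector $\bth$ by
\begin{equation}
\{r_j,r_k\}=\epsilon_{jkl}\theta_l .
\end{equation}
It may be any bounded function on $\mathcal P$. The Hamiltonian of $N$ particles is
\begin{equation}\label{Hcl}
H=\sum_{a=1}^Nh_a+W(\br_1,\dots,\br_N),
\end{equation}
where $h$ is a function on $\mathcal P$, and $W$ is symmetric, bounded below and finite almost everywhere. Put
\begin{equation}\label{rhot}
\rho(\bx)=\int\delta(\bx-\br)\,e^{-\beta h}d\Gamma,\qquad
\bt(\bx)=\int\bth\,\delta(\bx-\br)\,e^{-\beta h}d\Gamma,\qquad
\bar\bth(\bx)=\frac{\bt(\bx)}{\rho(\bx)}.
\end{equation}
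We assume that $\rho$ is a positive integrable function on $D$ and that $\bt$ is continuously differentiable. Thus $\bar\bth(\bx)$ is the thermal average of the coordinate bracket at the point $\bx$.

In a field $\bB(\br)$ the form $\sigma$ is replaced by $\sigma_B=\sigma+eF$. For any functions $u,v$ one checks in Darboux coordinates that
\begin{equation}\label{wedge}
f\,du\wedge dv\wedge\sigma^{f-1}=-\{u,v\}\,\sigma^f .
\end{equation}
There are only three differentials $dr_j$, so $F\wedge F=0$ and $dr_j\wedge dr_k\wedge F=0$. Applying (\ref{wedge}) to $\sigma$ and then to $\sigma_B$, we get
\begin{equation}\label{kappa}
\sigma_B^f=\kappa\,\sigma^f,\qquad \{r_j,r_k\}_B=\frac{\epsilon_{jkl}\theta_l}{\kappa},\qquad \kappa=1-e\,\bth\cdot\bB(\br).
\end{equation}
We call a field admissible if it is smooth, bounded and divergence free, and $\inf\kappa>0$. The last condition holds for all sufficiently weak fields. The measure of each particle is $\kappa\,d\Gamma$, and integration at fixed positions gives
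\begin{equation}\label{Z}
Z_N[\bB]=\frac1{N!}\int_{D^N}e^{-\beta W}\prod_{a=1}^N\big[\rho(\bx_a)-e\,\bt(\bx_a)\cdot\bB(\bx_a)\big]\,d^3x_a .
\end{equation}
Varying the field we find $\delta\mathcal F=-\int\boldsymbol{\mathcal M}\cdot\delta\bB\,d^3x$, with the magnetization density
\begin{equation}\label{Mloc}
\boldsymbol{\mathcal M}(\bx)=-e\,k_BT\,n(\bx)\,\frac{\bar\bth(\bx)}{1-e\,\bar\bth(\bx)\cdot\bB(\bx)} .
\end{equation}
Here $n(\bx)$ is the number density of the interacting gas in the field. The interaction enters only through $n$.

We say that the Bohr-van Leeuwen theorem holds for a system if $Z_N[\bB]$ is the same for all admissible fields. Equation (\ref{Mloc}) does not decide this by itself, because a non-zero $\boldsymbol{\mathcal M}$ can be orthogonal to all divergence-free fields. The criterion is as follows.

\medskip\noindent
\emph{For given $\mathcal P$, $\br$, $h$ and $T$ the following statements are equivalent.}
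\begin{itemize}
\item[(i)] \emph{$\bar\bth(\bx)=0$ for all $\bx\in D$.}
\item[(ii)] \emph{The Bohr-van Leeuwen theorem holds for every $N$ and every interaction $W$.}
\item[(iii)] \emph{It holds for one value $N\ge2$ and the Coulomb interaction $W=\sum_{a<b}e^2/|\br_a-\br_b|$.}
\end{itemize}

By (\ref{Z}), statement (i) implies (ii), and (ii) contains (iii). To prove that (iii) implies (i), choose smooth vector fields $\mathbf a_1,\dots,\mathbf a_N$ with disjoint compact supports in $D$. The field $\bB=\sum_bu_b\nabla\times\mathbf a_b$ is admissible for small $u_1,\dots,u_N$. The partition function (\ref{Z}) is a polynomial in these numbers, and by (iii) it is constant. Since $W$ is symmetric, the vanishing of the coefficient of $u_1\cdots u_N$ reads
\begin{equation}
\int e^{-\beta W}\prod_{a=1}^N\bt(\bx_a)\cdot(\nabla\times\mathbf a_a)(\bx_a)\,d^3x_a=0 .
\end{equation}
We integrate by parts in each variable. As the $\mathbf a_a$ are arbitrary, the tensor equation
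\begin{equation}\label{tensor}
\mathbf C_1\otimes\cdots\otimes\mathbf C_N\;e^{-\beta W}=0,\qquad
\mathbf C_a=(\nabla\times\bt)(\bx_a)-\bt(\bx_a)\times\nabla_a ,
\end{equation}
holds whenever the points $\bx_a\in D$ are distinct. The coefficients of $\mathbf C_a$ depend only on $\bx_a$, so all the derivatives $\nabla_a$ fall on $e^{-\beta W}$.

Suppose that $\bt(\bx)\ne0$ at some $\bx\in D$. Let $\boldsymbol\xi_1,\dots,\boldsymbol\xi_N$ be equally spaced points on the unit circle in the plane orthogonal to $\bt(\bx)$, and set $\bx_a=\bx+\varepsilon\boldsymbol\xi_a$. By symmetry the Coulomb forces are radial and equal in size. Euler's identity for the homogeneous function $W$ fixes that size:
\begin{equation}
\nabla_aW=-\varepsilon^{-2}c_N\,\boldsymbol\xi_a,\qquad c_N=W(\boldsymbol\xi_1,\dots,\boldsymbol\xi_N)/N>0 .
\end{equation}
After multiplication by $e^{\beta W}$, each term of (\ref{tensor}) is a bounded coefficient times a product of $l$ derivatives of $W$ of total order $k$, where $l\le k\le N$. Such a product is $O(\varepsilon^{-l-k})$. Only the term with $l=k=N$ reaches the order $\varepsilon^{-2N}$, and hence
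\begin{equation}
\lim_{\varepsilon\to0}\varepsilon^{2N}e^{\beta W}\,\mathbf C_1\otimes\cdots\otimes\mathbf C_N\,e^{-\beta W}
=(-\beta c_N)^N\bigotimes_{a=1}^N\big(\bt(\bx)\times\boldsymbol\xi_a\big).
\end{equation}
No factor on the right is zero, which contradicts (\ref{tensor}). Thus $\bt=0$ throughout $D$, and the equivalence is proved.

As a first example let $\bth$ be constant. This covers (\ref{pb}), and also the non-commutative phase space in which the momenta fail to commute. For a uniform field (\ref{Z}) gives $Z_N[\bB]=(1-e\bth\cdot\bB)^NZ_N[0]$. With $\bB$ along $\bth$, the total magnetization $M=-\partial\mathcal F/\partial B$ and the susceptibility in a volume $V$ are
\begin{equation}\label{Mconst}
M=-\frac{Ne\theta k_BT}{1-e\theta B},\qquad
\chi=\frac1V\frac{\partial M}{\partial B}=-\frac NV\,\frac{e^2\theta^2k_BT}{(1-e\theta B)^2}.
\end{equation}
These expressions are exact for every container, kinetic energy and interaction $W$. At zero field $M$ is twice the value in \cite{biswas}. The magnetization displayed in that reference increases with the field, so the negative susceptibility reported there does not follow from it. Equation (\ref{Mconst}) shows that the gauge-invariant susceptibility is nevertheless negative.

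As a second example take the Snyder space with bounded momenta \cite{snyder,mignemi},
\begin{equation}
\{r_j,r_k\}=-\alpha(r_jp_k-r_kp_j),\qquad \{r_j,p_k\}=\delta_{jk}-\alpha p_jp_k,\qquad \{p_j,p_k\}=0,
\end{equation}
where $\alpha>0$, $\alpha p^2<1$ and $D$ is bounded. The measure $d^3r\,d^3p/(1-\alpha p^2)$ is even in $\mathbf p$, while $\bth=-\alpha\,\br\times\mathbf p$ is odd. Thus $\bar\bth=0$ whenever $h$ is even in $\mathbf p$. The coordinates do not commute, and yet the Bohr-van Leeuwen theorem holds exactly for all interactions.

The third example shows that the interaction in (iii) is needed. In fuzzy space $\bth=\ell\,\br$ with a constant $\ell\neq0$. The phase space is $T^*SU(2)=\mathbb R^3\times SU(2)$, with the product of the Lebesgue and Haar measures \cite{kss}. Let $h$ depend only on the $SU(2)$ momentum and let $D$ be a ball about the origin. Then $\rho$ is constant and $\bar\bth=\ell\,\bx$. The flux of $\bB$ through each sphere is zero, so $\int_D\bx\cdot\bB\,d^3x=0$, and the ideal gas is non-magnetic by (\ref{Z}). The Coulomb gas, however, violates the theorem for every $N\ge2$. For two particles with $W=w(|\br_1-\br_2|)$ in a uniform field, rotational symmetry gives
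\begin{equation}
Z_2[\bB]=Z_2[0]\left(1+\tfrac13e^2\ell^2B^2\,\langle\br_1\cdot\br_2\rangle_{B=0}\right).
\end{equation}
Pair each configuration having $\bx_1\cdot\bx_2>0$ with its image under $\bx_2\to-\bx_2$, in which the particles are farther apart. This shows that the average is negative for strictly decreasing $w$ and positive for strictly increasing $w$. Thus repulsion makes the pair diamagnetic and attraction makes it paramagnetic.

\section{Quantum Bohr-van Leeuwen Theorem in Non-commutative Space}

We now keep $\hbar$ finite. Let $H$ be a self-adjoint operator with $\mathrm{Tr}\,e^{-\beta H}<\infty$ for all $\beta>0$. Let $R_1,R_2$ be symmetric operators which map $\mathcal D=\bigcap_l\mathrm{Dom}(H^l)$ into itself. They represent two coordinates of one particle, which may interact with any number of others. No form is assumed for $H$ or for the commutator
\begin{equation}
[R_1,R_2]=i\hbar\,\Theta .
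\end{equation}
We write $\dot A=\frac i\hbar[H,A]$ and $A\circ C=\frac12(AC+CA)$. The magnetic moment of the particle in the Gibbs state is
\begin{equation}\label{mu}
\mu=\frac e2\,\big\langle R_1\circ\dot R_2-R_2\circ\dot R_1\big\rangle .
\end{equation}

Let $|j\rangle$ be an eigenbasis of $H$, with energies $E_j$ and Gibbs probabilities $p_j$, and put $\omega_{jk}=(E_k-E_j)/\hbar$. Matrix elements obey $\dot A_{jk}=-i\omega_{jk}A_{jk}$. To an operator $A$ that preserves $\mathcal D$ together with its adjoint we assign the measure
\begin{equation}\label{nu}
d\nu_A(\omega)=\frac1\hbar\sum_{j,k}|A_{jk}|^2\,(p_j-p_k)\,\omega_{jk}\,\delta(\omega-\omega_{jk})\,d\omega .
\end{equation}
It is non-negative because $p_j-p_k$ has the sign of $\omega_{jk}$, and it has no weight at $\omega=0$. With $\tau=\beta\hbar/2$ we have $(p_j-p_k)\coth(\tau\omega_{jk})=p_j+p_k$ for $\omega_{jk}\neq0$. Inserting a complete set of states therefore gives
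\begin{align}
\int\frac{d\nu_A}{\omega}&=\frac1\hbar\big\langle[A,A^\dagger]\big\rangle, &
\int\coth(\tau\omega)\,d\nu_A&=\frac{2i}\hbar\big\langle\dot A\circ A^\dagger\big\rangle,\label{sum1}\\
\int d\nu_A&=\frac i\hbar\big\langle[\dot A,A^\dagger]\big\rangle, &
\int\omega\,d\nu_A&=\frac1\hbar\big\langle[\dot A,\dot A^\dagger]\big\rangle.\label{sum2}
\end{align}
All the sums converge absolutely. Indeed $A$, $\dot A$ and their adjoints are continuous on the Fr\'echet space $\mathcal D$ by the closed graph theorem. The norms of their images of $|j\rangle$ thus grow at most polynomially in $E_j$, and the Cauchy-Schwarz inequality applies.

Take $A=z=R_1+iR_2$. Then $[z,z^\dagger]=2\hbar\Theta$. Also $\langle\dot z\circ z^\dagger\rangle=2i\mu/e$, since the remaining terms form the time derivative of $\frac12(R_1^2+R_2^2)$ and have zero average. The relations (\ref{sum1}) become $\int d\nu_z/\omega=2\langle\Theta\rangle$ and $\int\coth(\tau\omega)\,d\nu_z=-4\mu/e\hbar$. In terms of the Langevin function $L(u)=\coth u-1/u$ they combine to the identity
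\begin{equation}\label{qid}
\mu=-e\,k_BT\,\langle\Theta\rangle-\frac{e\hbar}4\int L(\tau\omega)\,d\nu_z(\omega).
\end{equation}
We define an effective mass by the total weight of $\nu_z$,
\begin{equation}\label{mstar}
\frac1{m^*}=\frac12\int d\nu_z=\frac1{2\hbar^2}\big\langle[z^\dagger,[H,z]]\big\rangle .
\end{equation}
For an ordinary Schr\"odinger particle $m^*$ is the usual mass. Since $|L|\le1$ and $\nu_z\ge0$, \emph{every Gibbs state satisfies}
\begin{equation}\label{qbound}
\big|\,\mu+e\,k_BT\,\langle\Theta\rangle\,\big|\le\frac{|e|\hbar}{2m^*}.
\end{equation}
By (\ref{kappa}), the classical counterpart of $-ek_BT\langle\Theta\rangle$ is the moment per particle given by (\ref{Mloc}). Thus everything beyond the commutator term amounts to at most one effective Bohr magneton. We shall see that the constant in (\ref{qbound}) cannot be reduced.

\section{Interacting Quantum Gas in Non-commutative Space}

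Consider $N$ particles obeying (\ref{ccr}) in a uniform field $B$ along the third axis, with $\kappa=1-e\theta B>0$. We use Boltzmann statistics, so $Z=\mathrm{Tr}\,e^{-\beta H}/N!$ on $L^2(\mathbb R^{3N})$. According to (\ref{lin}) the field is produced by $b_1=b_2=b/2$, where $b=2B/(\kappa+\sqrt\kappa)$. The operators corresponding to (\ref{inv}) are
\begin{equation}\label{rep}
R_{1,2}=\frac{\hat X_{1,2}}{\sqrt\kappa},\qquad \Pi_1=\hat P_1+\frac{eb}2\hat X_2,\qquad \Pi_2=\hat P_2-\frac{eb}2\hat X_1,
\end{equation}
together with $R_3=\hat X_3$ and $\Pi_3=\hat P_3$. In the plane they satisfy the relations of \cite{dh},
\begin{equation}\label{alg}
[R_1,R_2]=\frac{i\hbar\theta}\kappa,\qquad [R_j,\Pi_k]=\frac{i\hbar\delta_{jk}}\kappa,\qquad [\Pi_1,\Pi_2]=\frac{i\hbar eB}\kappa .
\end{equation}
The Hamiltonian is
\begin{equation}\label{Hq}
H=\sum_a\frac{\boldsymbol\Pi_a^2}{2m}+U,\qquad
U=\sum_a\Big[\tfrac12m\omega_0^2\bR_a^2+v(\bR_a)\Big]+\sum_{a<b}w(\bR_a-\bR_b).
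\end{equation}
The trap frequency $\omega_0>0$ may be arbitrarily small. The functions $v$ and $w$ are real and $w$ is even. They are Weyl ordered, so that $v(\bR)=\int\tilde v(\bk)e^{i\bk\cdot\bR}d^3k$, and likewise for $w$ and for derivatives. We assume that $|\tilde v|$ and $|\tilde w|$ have finite moments of all orders.

The hypotheses of section 4 are then satisfied. The quadratic part $H_0$ of (\ref{Hq}) is a positive definite oscillator, for which $\mathcal D$ is the Schwartz space. The operators $e^{i\bk\cdot\bR}$ are phase space translations, and their norms on $\mathrm{Dom}(H_0^l)$ grow polynomially in $\bk$. Hence $H-H_0$ is bounded on $L^2$ and on each $\mathrm{Dom}(H_0^l)$. It follows that $e^{-\beta H}$ has finite trace, and by induction that $\mathrm{Dom}(H^l)=\mathrm{Dom}(H_0^l)$.

We first check that (\ref{mu}) is the thermodynamic moment. Since $db/dB=\kappa^{-3/2}$, equation (\ref{rep}) gives
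\begin{equation}
\partial_BR_{1,2}=\frac{e\theta}{2\kappa}R_{1,2},\qquad \partial_B\Pi_1=\frac e{2\kappa}R_2,\qquad \partial_B\Pi_2=-\frac e{2\kappa}R_1 .
\end{equation}
From (\ref{alg}) the velocities are $\dot R_1=(\Pi_1/m+\theta\,\partial_2U)/\kappa$ and $\dot R_2=(\Pi_2/m-\theta\,\partial_1U)/\kappa$. Differentiating $U$ under the Fourier integrals, we find
\begin{equation}
-\partial_BH=\frac e{2\kappa}\sum_a\Big[\frac{R_1\Pi_2-R_2\Pi_1}m-\theta\,(R_1\circ\partial_1U+R_2\circ\partial_2U)\Big]_a
=\frac e2\sum_a\big[R_1\circ\dot R_2-R_2\circ\dot R_1\big]_a .
\end{equation}
As an operator from the oscillator domain to $L^2$, $H$ is continuously differentiable in $B$. Duhamel's formula then gives $\partial_B\mathcal F=\langle\partial_BH\rangle$, and by permutation symmetry
\begin{equation}
M=-\partial_B\mathcal F=N\mu .
\end{equation}

Now fix one particle, drop its label, and define
\begin{equation}\label{Lam}
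\Lambda=\big\langle(\partial_1^2+\partial_2^2)U\big\rangle,\qquad \omega_*=\frac{eB}{m\kappa},\qquad \mu_B=\frac{e\hbar}{2m}.
\end{equation}
Besides $z=R_1+iR_2$ we need the combinations
\begin{equation}
\Pi=\Pi_1+i\Pi_2,\qquad y=z-i\theta\,\Pi,\qquad K=\Pi+ieBz .
\end{equation}
By (\ref{alg}), $y$ commutes with all coordinates and $K$ commutes with all kinetic momenta. The other commutators we need are
\begin{equation}
[y,\Pi]=0,\quad [y,\Pi^\dagger]=2i\hbar,\quad [\Pi,\Pi^\dagger]=\frac{2\hbar eB}\kappa,\quad [K,R_1]=-i\hbar,\quad [K,R_2]=\hbar .
\end{equation}
Whatever the interaction, it follows that
\begin{equation}\label{eom}
\dot y=\Pi/m,\qquad \dot K=-(\partial_1+i\partial_2)U .
\end{equation}
The first equation says that $\Pi_{jk}=-im\omega_{jk}y_{jk}$. Therefore $z_{jk}=(1+m\theta\omega_{jk})y_{jk}$ and $K_{jk}=-im\kappa(\omega_{jk}-\omega_*)y_{jk}$. In terms of the single measure $\lambda=\frac m2\nu_y$,
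\begin{equation}\label{rel}
d\nu_z=\frac2m(1+m\theta\omega)^2\,d\lambda,\qquad d\nu_K=2m\kappa^2(\omega-\omega_*)^2\,d\lambda .
\end{equation}
The sum rules (\ref{sum2}) for $y$ give the weight and the mean of $\lambda$. The commutator of $K^\dagger$ with a function of the coordinates acts as $-i\hbar(\partial_1-i\partial_2)$, so the first rule (\ref{sum2}) for $K$ gives $\int d\nu_K=\Lambda$. Altogether
\begin{equation}\label{mom}
\int d\lambda=1,\qquad \int\omega\,d\lambda=\omega_*,\qquad \int(\omega-\omega_*)^2d\lambda=\frac\Lambda{2m\kappa^2}.
\end{equation}
Thus $\lambda$ is a probability measure whose mean does not depend on the interaction. Since $\Theta=\theta/\kappa$, the identity (\ref{qid}) becomes
\begin{equation}\label{exact}
\frac MN=-\frac{e\theta k_BT}\kappa-\mu_B\int g\,d\lambda,\qquad g(\omega)=(1+m\theta\omega)^2L(\tau\omega).
\end{equation}

Although $g$ is unbounded when $\theta\neq0$, its second derivative is bounded. With $u=\tau\omega$,
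\begin{equation}
g''(\omega)=\tau^2L''+2m\theta\tau\,(uL)''+m^2\theta^2\,(u^2L)'',
\end{equation}
where the primes on the right refer to $u$. We use $L(u)=\sum_{l\ge1}2\,\mathrm{Re}\,(u+ia_l)^{-1}$ with $a_l=\pi l$. Termwise differentiation gives
\begin{equation}
|L''|\le\sum_l\frac4{a_l^3}<\frac16,\qquad |(uL)''|\le\sum_l\frac4{a_l^2}=\frac23,
\end{equation}
\begin{equation}
|(u^2L)''|=\Big|\sum_l\frac{4a_l^2u\,(3a_l^2-u^2)}{(u^2+a_l^2)^3}\Big|\le3\sum_l\frac{4a_l^2|u|}{(u^2+a_l^2)^2}=3\,|(uL)'|\le3 .
\end{equation}
For the last step, note that for $u>0$ the positive function $(uL)'=\coth u-u/\sinh^2u$ is at most $1$, because $e^{-u}\sinh u\le u$. Hence
\begin{equation}\label{gpp}
|g''|\le\tfrac16\tau^2+\tfrac43m|\theta|\tau+3m^2\theta^2\le3\big(m|\theta|+\tau/4\big)^2 .
\end{equation}

We now expand $g$ about $\omega_*$ in (\ref{exact}). The constant term is $g(\omega_*)=\kappa^{-2}L(\tau\omega_*)$, since $1+m\theta\omega_*=1/\kappa$. The linear term integrates to zero by (\ref{mom}). The integral of the remainder is at most $\frac12\sup|g''|$ times the variance of $\lambda$. We conclude that, \emph{for all $N$, $T$, $\hbar$ and $\theta$ and every field with $\kappa>0$, the magnetization of the gas (\ref{Hq}) is}
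\begin{equation}\label{landau}
\frac MN=-\frac{e\theta k_BT}{1-e\theta B}-\frac{\mu_B}{(1-e\theta B)^2}\,L\!\left(\frac{\beta\mu_BB}{1-e\theta B}\right)+\mathcal E,
\end{equation}
\emph{where}
\begin{equation}\label{error}
|\mathcal E|\le\frac{3|e|\hbar\,\Lambda}{8(1-e\theta B)^2}\left(|\theta|+\frac{\beta\hbar}{8m}\right)^2 .
\end{equation}
The first term of (\ref{landau}) is the classical result (\ref{Mconst}). The second reduces to Landau's formula at $\theta=0$, and has the Langevin form found for free particles in \cite{hg}. The first term is absent in \cite{hg}, whose counting of Landau states corresponds to measuring area with $\hat\bx$ instead of $\br$.

It remains to control $\Lambda$ for large $N$. Suppose that $\tilde w\ge0$. This includes the repulsion of charges smeared over a length $d$, for which $\tilde w\propto e^{-d^2k^2}/k^2$. Put $k_\perp^2=k_1^2+k_2^2$ and $n_{\bk}=\sum_ae^{i\bk\cdot\bR_a}$. The coordinates of different particles commute, so as operators
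\begin{equation}
\sum_{a\ne b}\big((\partial_1^2+\partial_2^2)w\big)(\bR_a-\bR_b)=\int k_\perp^2\,\tilde w\,\big(N-n_{\bk}n_{\bk}^\dagger\big)\,d^3k\le N\int k_\perp^2\,\tilde w\,d^3k .
\end{equation}
Averaging (\ref{Lam}) over the particles, we obtain
\begin{equation}\label{Lam0}
0\le\Lambda\le\Lambda_0=2m\omega_0^2+\int k_\perp^2\,\big(|\tilde v|+\tilde w\big)\,d^3k .
\end{equation}
The constant $\Lambda_0$ does not depend on $N$, $T$, $B$, $\theta$ or $\hbar$, and it may replace $\Lambda$ in (\ref{error}).

Equations (\ref{mstar}), (\ref{rel}) and (\ref{mom}) also give $1/m^*=\kappa^{-2}(1/m+\theta^2\Lambda/2)$. The bound (\ref{qbound}) therefore yields
\begin{equation}\label{climit}
\left|\frac MN+\frac{e\theta k_BT}{1-e\theta B}\right|\le\frac{|e|\hbar}{2m}\;\frac{1+m\theta^2\Lambda_0/2}{(1-e\theta B)^2}.
\end{equation}
Thus the magnetization per particle tends to its classical value (\ref{Mconst}) as $\hbar\to0$, uniformly in the particle number and the temperature.

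Finally take $v=w=0$ and $B\ne0$, and let $\omega_0\to0$. Then $\Lambda\to0$ and $\mathcal E\to0$, so the ratio of the two sides of (\ref{qbound}) tends to $|L(\beta\mu_BB/\kappa)|$. This approaches $1$ as $T\to0$. Thus the bound (\ref{qbound}) is sharp for every value of $\theta$.

\section{Conclusion}

Classical magnetism in non-commutative space is governed by the thermal average of the coordinate bracket at fixed position. A Coulomb gas obeys the Bohr-van Leeuwen theorem exactly when this average vanishes everywhere. The theorem therefore survives in the Snyder space considered here and fails for constant $\theta\neq0$, while in a ball of fuzzy space it fails only through the interaction. For constant $\theta$ the classical magnetization in a uniform field does not depend on the interaction. For smooth interactions with non-negative Fourier transform it is the limit of the quantum magnetization, uniformly in $N$, and the quantum correction is a Landau term up to the error (\ref{error}).

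The results concern fields below the critical value at which $\kappa$ vanishes. The quantum argument uses the coordinates of an individual particle, so it applies to Boltzmann statistics, and the estimate (\ref{Lam0}) requires smeared charges. Degenerate Fermi and Bose gases and quantum point charges are not covered.

\end{document}
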